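\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fx}{\mathrm{f}_X}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\artanh}{\operatorname{artanh}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Optimal pointwise sampling from a conditional density function}
\vspace{.55cm}

\begin{quotation}
\noindent {\it Abstract:}
We observe $n$ independent copies of $(X,Y)$ and wish to produce $m$ points that are close, jointly and in total variation, to an i.i.d.\ sample from the conditional density $f(x,\cdot)$ at a fixed point $x$. This is the task of approximate Bayesian computation. We determine the largest possible order of $m$ over anisotropic H\"older classes of densities bounded away from zero. The density of $X$ may be unknown, discontinuous and zero at $x$. The exponent has a phase transition when the harmonic smoothness $s$ in $y$ equals $1/2$. Above this value it is the exponent of scalar regression, whatever the dimension of $Y$. Below it, positivity of probabilities creates a new obstruction, which we compute exactly. Except at the transition, the threshold is sharp without logarithmic factors. It is attained by a rejection rule. A fully data-driven version adapts to the smoothness in $x$ and in $y$ up to a logarithmic factor. In contrast with estimation, adaptation to anisotropy in $x$ can have a polynomial price.
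\end{quotation}

\section{Introduction}
\subsection{Motivation}
Let $(X_i,Y_i)_{i\le n}$ be i.i.d.\ with values in $\R^{d_1}\times[0,1]^{d_2}$. We denote by $\fx$ the density of $X_i$ and by $f(u,\cdot)$ the density of $Y_i$ given $X_i=u$. In approximate Bayesian computation (ABC), $Y_i$ is a parameter drawn from the prior, $X_i$ is a simulated summary, and $f(x,\cdot)$ is the posterior at the observed summary $x$. The standard algorithm returns the $Y_i$ for which $X_i$ is close to $x$, and these values are then used as a posterior sample.

\cite{BLR} proposed nonparametric estimation of $f(x,\cdot)$ as an alternative to this algorithm. Using the method of \cite{GL}, they obtained the adaptive minimax rate in $\mathbb L_2(dy)$ and showed that $n\fx(x)$ acts as the sample size. This settles the estimation problem, but it does not say which approach makes the best use of the simulations when a posterior \emph{sample} is wanted. We address the following questions.
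\begin{enumerate}
\item How many draws from $f(x,\cdot)$ can be imitated with $n$ simulations, by any method?
\item How does this number depend on the dimension of $Y$, and on $\fx$ when $\fx(x)$ is small or zero?
\item Can it be reached without knowing the smoothness of $f$?
\end{enumerate}

Two guarantees are available. To describe them, let $f$ have smoothness $\alpha$ in $x$ and $\beta$ in $y$. The first concerns the responses of the $m$ nearest neighbors of $x$. Under a second order condition on the joint density, they are close in total variation to an i.i.d.\ sample from $f(x,\cdot)$ when $n\gg m^{1+d_1/4}$; see Chapter~3 of \cite{FHR}. \cite{BCK} study this approximation under weaker assumptions and use it to transfer finite sample guarantees. These are the results closest to ours. The same second order bias governs the analyses of ABC by \cite{Blum}, \cite{BCG} and \cite{BVW}, and further derivatives do not remove it. Higher order kernels do remove it, but they have negative weights and so do not yield a sample.

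The second guarantee is obtained by drawing from the estimator of \cite{BLR}. It exploits all the smoothness, but it requires $n\gg m^{1+d_1/(2\alpha)+d_2/(2\beta)}$ and thus pays for the dimension of $Y$. Minimax results for conditional generative models, such as \cite{TY} and \cite{PMK}, also concern the error of a fitted conditional law.

Our criterion is the deficiency of \cite{LeCam}. For unconditional laws, \cite{AGHSV} used it to define sample amplification, and showed that producing samples can be easier than learning. To our knowledge, the optimal order of $m$ in the conditional problem has not been determined for $\alpha>2$.

\subsection{Our strategy and our contributions}
A \emph{sampler} $\cS$ is a Markov kernel that maps the observations to points $Z_1,\dots,Z_m$. Its risk is
$$R_x(\cS,f)=\big\|\mathcal L(Z_1,\dots,Z_m)-f(x,\cdot)^{\otimes m}\big\|_{TV}.$$
If this risk is small, any procedure designed for $m$ exact posterior draws can be run on the output, with almost the same performance for every bounded loss.

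Suppose first that $\fx\asymp\delta$ near $x$. We prove that the risk can be made to vanish if and only if $n\delta\gg m^\gamma$, where
\begin{equation}\label{gammaiso}
\gamma=1+\frac{d_1}{2\alpha}+\frac{d_1}{2}\Big\{1-\frac2\alpha\Big\}_+\frac{\{d_2-2\beta\}_+}{2d_2+(d_1+2)\beta}.
\end{equation}
The only exception is the critical case $\alpha>2$, $\beta=d_2/2$, where a logarithmic gap remains. Theorems~\ref{thlow} and~\ref{thup} give the result for fully anisotropic classes and for designs that may vanish at $x$.

If $\beta\ge d_2/2$, imitating a whole posterior sample has the same exponent as estimating one posterior mean with error $m^{-1/2}$. If $\beta<d_2/2$ and $\alpha>2$, it is polynomially harder. For all $\alpha>2$ and $\beta>0$, the exponent is strictly smaller than in both guarantees above. For example, with $d_1=\alpha=4$, $d_2=10$ and $\beta=2$, nearest neighbors give the exponent $2$, estimation gives $4$, and the optimal value is $27/16$. The transition is at the same smoothness as in the asymptotic equivalence of density estimation and white noise \citep{Nussbaum,BZ}. Our proofs do not use that theory.

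We then study adaptation. One rule, which has no smoothness-dependent tuning, attains (\ref{gammaiso}) up to a logarithmic factor for all $(\alpha,\beta)$ in a bounded range (Theorem~\ref{thadapt}). On the other hand, not knowing \emph{which} coordinate of $x$ is the smoother one can change the exponent (Theorem~\ref{thnoadapt}). For estimation, \cite{BLR} show that this knowledge is not needed.

Our rules only keep or discard simulated values. Accepting a point with an unbiasedly estimated probability is a classical device \citep{KO,LKPR}, and \cite{LBP} combine rejection with signed kernels to reduce one model to another. We also use one-step corrections \citep{Bickel} and hard thresholding \citep{DJ}. The new ingredients are the allocation of independent data to the candidates, a multiscale correction that remains a probability, and a lower bound showing that the positivity constraint binds for every sampler. The results are asymptotic, and we make no claim about constants or numerical performance.

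\subsection{Overview and notations}
Section~\ref{method} explains the method and Section~\ref{assump} lists the assumptions. The rules are defined in Section~\ref{rules} and the theorems are stated in Section~\ref{rates}. Proofs are in Section~\ref{proofs} and in the Appendix.

Without loss of generality $x=0$, and we set $V=[-1,1]^{d_1}$. We write $\{z\}_+=\max(z,0)$, and $\lfloor\beta\rfloor$ is the largest integer smaller than a smoothness index $\beta$. Products and quotients of vectors are taken coordinatewise. For a multi-index $p$, $u^p=\prod_iu_i^{p_i}$ and $|p|=\sum_ip_i$. The quantities $m$, $\delta$ and $\fx$ may depend on $n$, and limits are taken as $n\delta\to\infty$. All other parameters are fixed. The constants $c,C$ and those in $\lesssim$, $\asymp$ depend only on these fixed parameters.

\section{Methodology}\label{method}
\subsection{Correcting a local average by rejection}
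Let $\nu$ be a probability measure on a small box around $0$. For a function $\varphi$ on $V$, set
$$A\varphi=\int\varphi\,d\nu,\qquad D\varphi=\varphi(0)-A\varphi.$$
We apply these forms to $f(\cdot,y)$ for each $y$. Responses whose covariates follow $\nu$ have density $g=Af$, and we call them \emph{candidates}. With $r=Df/g$ we have $f(0,\cdot)=g(1+r)$. Keeping a candidate $y$ with probability $(1+r(y))/2$ would therefore give exact draws.

Estimating $r$ once for all candidates is too inaccurate. We use instead a random acceptance probability, independent from one candidate to the next, so that only its mean matters. Given pilot estimators $\hat r$ and $\hat g$, we have
\begin{equation}\label{onestep}
g\Big[1+\hat r+\frac{Df-\hat rg}{\hat g}\Big]-f(0,\cdot)=g\,(r-\hat r)\Big(\frac g{\hat g}-1\Big).
\end{equation}
The right hand side is a product of two errors. The quantity $Df-\hat rg$ is linear in $f$, so it has nearly unbiased estimators.

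\subsection{The positivity constraint}
The following heuristic explains the exponent. Suppose that the small box contains $M$ observations, so that the target accuracy is $M^{-1/2}$. If $\nu$ is centered, $D$ vanishes on affine functions. Take $\alpha>2$ and enlarge the box by a factor $\tau^{-1/2}$. The new box contains $N=M\tau^{-d_1/2}$ points, from which $D$ can be estimated with signed weights of size $\tau/N$.

If the $y$-space is divided into $K$ cells, one observation in the cell of the candidate moves the acceptance probability by $\tau K/N$. This forces $K\lesssim N/\tau$. The uncorrected part of $Df$ then has size $\tau K^{-\beta/d_2}$. Setting it equal to $M^{-1/2}$ determines $\tau$. Requiring the approximation error in $x$ to be of the same order then gives (\ref{gammaiso}).

\section{Assumptions}\label{assump}
Let $\ba\in(0,\infty)^{d_1}$, $\bb\in(0,\infty)^{d_2}$ and $L>1$. A function $\varphi$ on $V$ is called \emph{$L$-regular} if there is a polynomial $Q(u)=\sum_pc_pu^p$, the sum being over $\sum_ip_i/\alpha_i<1$, such that
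$$\max_p|c_p|\le L,\qquad|\varphi(u)-Q(u)|\le L\sum_i|u_i|^{\alpha_i}\quad(u\in V).$$
This is the anisotropic H\"older condition in Taylor form, required only at the point $0$. The class $\cH(\ba,\bb,L)$ consists of the conditional densities that satisfy the following conditions.
\begin{itemize}
\item[$(H_1)$] $1/L\le f\le L$ on $V\times[0,1]^{d_2}$.
\item[$(H_2)$] For every $y$, $f(\cdot,y)$ is $L$-regular.
\item[$(H_3)$] For every $u\in V$ and $i\le d_2$, the derivative of order $\lfloor\beta_i\rfloor$ of $f(u,\cdot)$ in $y_i$ is $(\beta_i-\lfloor\beta_i\rfloor)$-H\"older in $y_i$, with constant $L$.
\end{itemize}
The lower bound in $(H_1)$ is not needed for $\mathbb L_2$ estimation, but our proofs rely on it. No smoothness is required of the design. We only assume that, for some $\kappa_i\ge0$ and $\Lambda\ge1$,
\begin{itemize}
\item[$(H_4)$] $\delta\prod_i|u_i|^{\kappa_i}\le\fx(u)\le\Lambda\delta\prod_i|u_i|^{\kappa_i}$ for $u\in V$.
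\end{itemize}
If $\kappa=0$ then $\fx\asymp\delta$ on $V$. Otherwise $\fx(0)=0$. We set
$$w_i=1+\kappa_i,\qquad a_i=\min(\alpha_i,2),\qquad\sigma=\sum_{i=1}^{d_1}\frac{w_i}{a_i},\qquad s=\Big(\sum_{i=1}^{d_2}\frac1{\beta_i}\Big)^{-1},$$
and we define the exponent and the threshold by
\begin{equation}\label{gamma}
t=\frac{\{1/2-s\}_+}{1+s(1+\sigma)},\qquad
\gamma=1+\sum_i\frac{w_i}{2\alpha_i}+t\sum_iw_i\Big\{\frac12-\frac1{\alpha_i}\Big\}_+,\qquad m_*=(n\delta)^{1/\gamma}.
\end{equation}
Note that $0\le t<1/2$. When $\kappa=0$, $\alpha_i\equiv\alpha$ and $\beta_i\equiv\beta$, this is (\ref{gammaiso}).

\section{Rejection rules}\label{rules}
Fix an integer $\ell$ such that all $\alpha_i$ and $\beta_i$ are at most $\ell+1$. We discard the observations with $X_i\notin V$. Let $\bar n$ be the number of those that remain, and let $\lambda=\log\bar n$. We split them into four groups whose sizes are independent Poisson variables with mean $\bar n/8$. Given $\bar n$, and outside an event of probability $e^{-c\bar n}$, this provides independent Poisson processes $\Pi_1,\dots,\Pi_4$ with intensity $\mu(du)f(u,y)dy$. Here $\mu$ is $\bar n/8$ times the law of $X$ given $X\in V$. Whenever a step below cannot be carried out, the output is arbitrary.

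\subsection{Partitions and boxes}
Let $\cI_0=\{[0,1]^{d_2}\}$. The partition $\cI_k$ has $2^k$ congruent cells, with side lengths $l_i$. We obtain $\cI_{k+1}$ by halving every cell along the first coordinate that maximizes $l_i^{\beta_i}$. The ratios of the $l_i^{\beta_i}$ stay bounded, so $l_i^{\beta_i}\asymp2^{-ks}$. If the $\beta_i$ are equal, the partitions do not depend on their value.

Let $P_k$ be the orthogonal projection on piecewise polynomials on $\cI_k$ of degree at most $\ell$ in each variable, and let $P_{-1}=0$. Its kernel $P_k(y,y')$ vanishes unless $y$ and $y'$ are in the same cell, and
\begin{equation}\label{proj}
|P_k(y,y')|\lesssim2^k,\qquad\sup_{u\in V}\|P_kf(u,\cdot)-f(u,\cdot)\|_\infty\lesssim2^{-ks}.
\end{equation}
The last bound follows from $(H_3)$ by projecting one coordinate at a time.

Given a number $M$, a vector $h$ and exponents $a_i$, we set
$$\tau_j=4^{-j},\qquad H_{j,i}=h_i\tau_j^{-1/a_i},\qquad B_j=\prod_i[-H_{j,i},H_{j,i}],\qquad0\le j\le J,$$
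where $J$ is the last index with $B_J\subset V$. Let $N_j$ be the number of points of $\Pi_1$ with $X\in B_j$. We consider two choices.
\begin{itemize}
\item[$(K)$] \emph{Known smoothness.} Take $a_i=\min(\alpha_i,2)$, $M=\bar n^{1/\gamma}$ and $h_i=M^{-(1/2-t)/\alpha_i-t/a_i}$.
\item[$(U)$] \emph{Unknown smoothness, with $\alpha_i\equiv\alpha$ and $\beta_i\equiv\beta$.} Take $a_i=2$ and $M=\max(m\lambda^{22},e^{\sqrt\lambda})$. All the $h_i$ are equal to the smallest power of $2$ in $[1/\bar n,1]$ for which $N_0\ge M$.
\end{itemize}

\subsection{Candidates and local weights}
Fix disjoint cubes $C_0,\dots,C_{d_1}\subset V$ such that $0$ is interior to the convex hull of $c_0,\dots,c_{d_1}$ whenever $c_l\in C_l$. Small cubes around the vertices of a simplex will do. Let $\hat\nu_l$ be the empirical law of the covariates of $\Pi_1$ that fall in $hC_l$. There is a unique probability vector $\pi$ such that $\hat\nu=\sum_l\pi_l\hat\nu_l$ has mean zero. We set $\nu=\sum_l\pi_l\,\mu(\cdot\mid hC_l)$, which defines $A$, $D$, $g$ and $r$. The forms $\hat A$ and $\hat D$ are defined in the same way from $\hat\nu$.

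To draw a candidate, we choose $l$ according to $\pi$ and take the response of a random unused point of $\Pi_3$ with $X\in hC_l$. Given $\Pi_1$, and until the points run out, the candidates follow an i.i.d.\ sequence with density $g$.

Let $U(v)=(v^p)_{p\in\{0,\dots,\ell\}^{d_1}}$, and let $\hat\Gamma_j$ be the sum of $U(X/H_j)U(X/H_j)^\top$ over the points of $\Pi_1$ with $X\in B_j$. For $T\in\{A,D\}$, let $v_j^T$ be the vector $(\hat T(u^p)/H_j^p)_p$, and set
$$W_j^T(u)=(v_j^T)^\top\hat\Gamma_j^{-1}U(u/H_j)\mathbf 1_{B_j}(u),\qquad T_j\varphi=\int W_j^T\varphi\,d\mu,\qquad W_{J+1}^T=0.$$
Thus $T_j$ is a local polynomial approximation of $T$ on $B_j$. We write $\omega_j=1$ if $T=A$ and $\omega_j=\tau_j$ if $T=D$.

\subsection{Pilot estimators}
For $T\in\{A,D\}$, $0\le j\le J$ and $1\le2^k\le N_j$, let
$$\hat\theta_{jk}(y)=\sum_{(X,Y)\in\Pi_2}(W_j^T-W_{j+1}^T)(X)\,(P_k-P_{k-1})(y,Y),\qquad t_{jk}=\lambda^3\omega_j\sqrt{2^k/N_j},$$
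and $\tilde T(y)=\sum_{j,k}\hat\theta_{jk}(y)\mathbf 1\{|\hat\theta_{jk}(y)|>t_{jk}\}$. We set $\hat g=\tilde A$, and $\hat r$ is $\tilde D/\tilde A$ truncated to $[-\lambda\tau_J,\lambda\tau_J]$. Finally, we abbreviate
$$W_j(u,y)=W_j^D(u)-\hat r(y)W_j^A(u).$$

\subsection{Acceptance step}\label{accept}
Each candidate $y$ receives a statistic $\hat S$ and is accepted with probability
\begin{equation}\label{rho}
\frac12\Big(1+\hat r(y)+\frac{\hat S}{\hat g(y)}\Big),\quad\text{truncated to }[0,1].
\end{equation}
The output consists of the first $m$ accepted candidates.

The \emph{multiscale rule} draws $mR$ candidates, where $R=\lceil\lambda^2\rceil$. Let $k_j$ be the largest integer with $2^{k_j}\le N_j/(\tau_j\lambda^8)$, and let $k_{-1}=-1$. We give the points of $\Pi_4$ independent uniform marks in $\{1,\dots,R\}$. The $i$th candidate that falls in a cell $I\in\cI_{k_0}$ owns the points of $\Pi_4$ that have $Y\in I$ and mark $i$. Its statistic is
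\begin{equation}\label{Shat}
\hat S=R\sum_{(X,Y)\text{ owned}}\ \sum_{j=0}^JW_j(X,y)\,(P_{k_j}-P_{k_{j-1}})(y,Y).
\end{equation}
Each band of frequencies in $y$ is thus corrected on the smallest box that positivity allows. No scale has to be selected. Two single-scale variants, which avoid logarithmic losses, are defined in Section~\ref{logfree}.

\section{Optimal number of draws}\label{rates}
For a design satisfying $(H_4)$, we define
$$\cR(n,m)=\inf_\cS\sup_{f\in\cH(\ba,\bb,L)}R_x(\cS,f).$$
The infimum is over all samplers, including those that know $\fx$, $\ba$, $\bb$ and $L$.

\subsection{Lower bound}
\begin{theorem}\label{thlow}
Assume $(H_4)$. If $m/m_*\to\infty$, then $\cR(n,m)\to1$.
\end{theorem}
For $s\ge1/2$ this is the usual obstruction from regression. For $s<1/2$ the proof uses responses that are almost all isolated at the relevant scale. An isolated response is always evidence for a higher density at its location, so a sampler cannot give it a negative weight.

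\subsection{Upper bound}
\begin{theorem}\label{thup}
Assume $(H_4)$. The following holds for rejection rules that use neither $\fx$ nor $\delta$.
\begin{itemize}
\item[(i)] Suppose that $s\neq1/2$ or $\max_i\alpha_i\le2$. There is a rule $\cS$ such that $\sup_{f\in\cH(\ba,\bb,L)}R_x(\cS,f)\to0$ whenever $m/m_*\to0$.
\item[(ii)] In all cases, the multiscale rule with the choice $(K)$ has maximal risk at most $C/\log(n\delta)$ whenever $m\le m_*/(\log n\delta)^{22}$.
\end{itemize}
\end{theorem}
\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{thup}(i), $\cR(n,m)\to0$ if and only if $m/m_*\to0$.
\end{cor}
The design enters through $n\delta$ and the weights $w_i$. A zero of order $\kappa_i$ acts as $\kappa_i$ additional coordinates of smoothness $\alpha_i$.

\subsection{Adaptation}
\begin{theorem}\label{thadapt}
Let $\cS$ be the multiscale rule with the choice $(U)$, which depends only on $x$, $m$ and $\ell$. For all $\alpha,\beta\in(0,\ell+1]$, all $L>1$ and every design satisfying $(H_4)$, with $\alpha_i\equiv\alpha$ and $\beta_i\equiv\beta$,
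$$\sup_{f\in\cH(\ba,\bb,L)}R_x(\cS,f)\le\frac C{\log(n\delta)}\qquad\text{whenever}\quad m\le\frac{m_*}{(\log n\delta)^{22}}.$$
\end{theorem}
The power $22$ is not optimized. We do not know whether a logarithmic loss is necessary, either here or in the critical case. The next result shows that the restriction $\alpha_i\equiv\alpha$ cannot be removed.
\begin{theorem}\label{thnoadapt}
Let $d_1=2$, assume $(H_4)$ with $\kappa=0$, and let $s<1/2$ and $\alpha_1<\alpha_2\le2$. Set
$$\gamma_0=\min\Big(1+\frac1{\alpha_1},\ \frac1{\alpha_2}+\frac1{2s},\ 1+\frac1{\alpha_2}+\frac1{4s}\Big).$$
If $m\ge(n\delta)^{1/\gamma'}$ for some $0<\gamma'<\gamma_0$, then every sampler has maximal risk at least $1/2-o(1)$ on $\cH((\alpha_1,\alpha_2),\bb,L)\cup\cH((\alpha_2,\alpha_1),\bb,L)$.
\end{theorem}
Each of these two classes has the exponent $\gamma=1+\frac1{2\alpha_1}+\frac1{2\alpha_2}$. For every $s<1/2$, we have $\gamma_0>\gamma$ when $\alpha_1$ and $\alpha_2$ are close enough. For small $s$ we have $\gamma_0=1+1/\alpha_1$. This value is attained, because both classes lie in an isotropic class of smoothness $\alpha_1$. In that regime, the additional smoothness of one coordinate is useless unless we know which coordinate it is.

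\section{Proofs}\label{proofs}
Section~\ref{prooflow} proves Theorems~\ref{thlow} and~\ref{thnoadapt} from a common proposition. Section~\ref{proofup} proves Theorems~\ref{thup} and~\ref{thadapt} and Corollary~\ref{cor}. Two technical lemmas are proved in the Appendix.

\subsection{Proofs of the lower bounds}\label{prooflow}
Let $\phi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $[-1,1]$. Set $\Phi(v)=\prod_i\phi(v_i)$. Let $\chi\not\equiv0$ be smooth, with values in $[0,1]$ and compact support in $(0,1)^{d_2}$, and set $c_\chi=\int\chi^2$. For $K=2^k$ and $I\in\cI_k$, let $\chi_I$ be $\chi$ rescaled to $I$. For signs $e=(e_I)_{I\in\cI_k}$, set $\xi_e=\sum_Ie_I\chi_I$ and $\bar\xi_e=\int\xi_e$.

\begin{proposition}\label{positivity}
Let $q\in\{1,2\}$ and $0<\tau\le1$. Let $G_1,\dots,G_q$ be functions bounded by $C$ and vanishing outside $V$, with $G_l(0)=-\tau$ and $\sum_lG_l\ge-C\tau$. Set
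$$f_{l,e}(u,y)=1+\eta G_l(u)(\xi_e(y)-\bar\xi_e),$$
$$N=n\P\big(G_l(X)\ne0\text{ for some }l\big),\qquad n_-=n\P\Big(\sum_lG_l(X)<0\Big).$$
Assume that
$$\eta\to0,\qquad\eta\tau\sqrt m\to\infty,\qquad n_-=o(m),\qquad m=o(K),\qquad N=o(\tau K).$$
If $q=2$, assume also that $N\eta^2=o(\sqrt K)$. Then every sampler satisfies $\max_{l,e}R_x(\cS,f_{l,e})\ge1/q-o(1)$.
\end{proposition}
The functions $f_{l,e}$ satisfy $(H_1)$ and $(H_3)$ for large $n\delta$ if $\eta\le c_0K^{-s}$ with $c_0$ small. In the applications we therefore only check $(H_2)$.

\subsubsection{Proof of Proposition~\ref{positivity}}
Let the signs be independent and uniform, so that $\E\bar\xi_e^2\le1/K$. For an output $Z=(Z_1,\dots,Z_m)$, let $n_I$ be the number of its points in $I$, and let $z_I=\sum_i\chi_I(Z_i)\in[0,n_I]$. Set $v=\eta\tau m$, so that $v/\sqrt m\to\infty$, and consider the event
$$E=\Big\{\sum_In_I^2\le2m,\quad\sum_Ie_Iz_I\le-c_\chi v/2\Big\}.$$

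\emph{Exact draws.} Suppose that $Z$ is an i.i.d.\ sample from $f_{l,e}(0,\cdot)=1-\eta\tau(\xi_e-\bar\xi_e)$. The expected number of pairs sharing a cell is $O(m^2/K)=o(m)$. Given $e$, the sum $\sum_Ie_Iz_I=\sum_i\xi_e(Z_i)$ has mean $m\bar\xi_e-v(c_\chi-\bar\xi_e^2)$ and variance at most $m$. Since $m\bar\xi_e=o_\P(\sqrt m)$, the probability of $E$ tends to $1$.

\emph{Reduction to a Poisson process.} Up to an error $o(1)$ in total variation, the data can be extracted from a Poisson process with intensity $2n\fx f_{l,e}$. We replace this intensity by $2n\fx(u)(1+\eta G_l(u)\xi_e(y))$. The squared Hellinger distance between the two processes is $O(N\eta^2\bar\xi_e^2)$, whose mean tends to $0$. Let $\Pi$ be the new process and let $\P_l$ be the joint law of $(e,\Pi,Z)$. It suffices to prove that $\min_l\P_l(E)\le1-1/q+o(1)$.

\emph{Posterior law of the signs.} The likelihood factorizes over the cells. Under $\P_l$, the signs are therefore independent given $(\Pi,Z)$, with means $\tanh\vartheta_{l,I}$, where
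$$\vartheta_{l,I}=\sum_{(X,Y)\in\Pi}\artanh\big(\eta G_l(X)\chi_I(Y)\big)-2n\eta\int G_l\fx\int\chi_I .$$
The last term is $O(\eta N/K)$. Let $c_I$ be the number of points of $\Pi$ with $Y\in I$ and $\sum_lG_l(X)<0$. The functions $\tanh$ and $\artanh$ are odd, increasing and Lipschitz on the ranges involved. For both $q=1$ and $q=2$, this gives
\begin{equation}\label{pos}
\sum_l\tanh\vartheta_{l,I}\ge-C\big(\eta\tau c_I+\eta N/K\big).
\end{equation}
Define the event
$$F_l=\Big\{\sum_In_I^2\le2m,\quad\sum_Iz_I\tanh\vartheta_{l,I}\le-c_\chi v/4\Big\},$$
which depends only on $(\Pi,Z)$. The conditional variance of $\sum_Ie_Iz_I$ is at most $\sum_In_I^2$. Chebyshev's inequality thus gives $\P_l(E)\le\P_l(F_l)+O(m/v^2)$.

On $\bigcap_lF_l$, (\ref{pos}) and the Cauchy--Schwarz inequality give
$$\frac{c_\chi v}4\le C\eta\tau\Big(2m\sum_Ic_I^2\Big)^{1/2}+\frac{C\eta mN}K .$$
The last term is $o(v)$, so $\sum_Ic_I^2\ge cm$ on this event. But $\E_1\sum_Ic_I^2\lesssim n_-+n_-^2/K=o(m)$. Hence $\P_1(\bigcap_lF_l)\to0$, which concludes the case $q=1$.

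Now let $q=2$. Consider the likelihood ratio of the law of $\Pi$ under $\P_l$ with respect to the Poisson law with intensity $2n\fx$. Its second moment is
$$\prod_I\cosh\Big(2n\eta^2\int G_l^2\fx\int\chi_I^2\Big)\le\exp(CN^2\eta^4/K)\to1.$$
The laws of $(\Pi,Z)$ under $\P_1$ and $\P_2$ are therefore at distance $o(1)$. It follows that $\P_1(F_1)+\P_2(F_2)\le1+o(1)$. \qed

\subsubsection{Proof of Theorem~\ref{thlow}}
Since $\cR(n,m)$ is nondecreasing in $m$, we may assume that $\varrho=m/m_*$ tends to infinity and is $O(\log m_*)$. Let $h_i=m_*^{-(1/2-t)/\alpha_i-t/a_i}$. By (\ref{gamma}), $n\delta\prod_ih_i^{w_i}=m_*$.

\emph{Case $s<1/2$.} Let $\tau=m_*^{-t}$ and $H_i=h_i\tau^{-1/a_i}$, so that $H_i^{\alpha_i}=m_*^{t-1/2}$. We apply Proposition~\ref{positivity} with $q=1$ and
$$G_1(u)=\Big(\sum_i|u_i/H_i|^{a_i}-\tau\Big)\Phi(u/H),\qquad K\asymp\sqrt\varrho\,m_*\tau^{-(1+\sigma)},\qquad\eta=c_0K^{-s}.$$
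The definition of $t$ says that $s(1+t(1+\sigma))=1/2-t$. Hence $\eta\asymp c_0\varrho^{-s/2}m_*^{t-1/2}$, and in particular $\eta\lesssim c_0H_i^{\alpha_i}$.

The function $G_1$ differs from the polynomial $\sum_{i:\alpha_i>2}(u_i/H_i)^2-\tau$ by at most $C\sum_i|u_i/H_i|^{\alpha_i}$. Moreover $\eta H_i^{-2}\lesssim c_0$ when $\alpha_i>2$. So $(H_2)$ holds for $c_0$ small.

If $G_1(u)<0$ then $|u_i|\le h_i$ for all $i$, so $n_-\lesssim m_*=o(m)$. Next, $N\lesssim m_*\tau^{-\sigma}=o(\tau K)$, and $m=o(K)$ because $t>0$. Finally, $\eta\tau\sqrt m\asymp\varrho^{(1-s)/2}\to\infty$. The proposition gives the result.

\emph{Case $s\ge1/2$.} Here $t=0$. For $0\le z\le c_0$, the function
$$f_z(u,y)=1+zm_*^{-1/2}\Phi(u/h)\cos(2\pi y_1)$$
belongs to the class. Let $\P_z$ be the law of the output under $f_z$. The data satisfy $1+\chi^2(f_z,f_0)\le(1+C/n)^n\le e^C$, so $\P_z(E)\le C\P_0(E)^{1/2}$ for every event $E$.

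Take $n_0\asymp\varrho^{1/4}$ values of $z$, spaced by $c_0/n_0$. Let $E_z$ be the event that $m^{-1}\sum_i\cos(2\pi Z_{i,1})$ is at distance less than $c_0m_*^{-1/2}/(4n_0)$ from $zm_*^{-1/2}/2$. These events are disjoint. For exact draws from $f_z(0,\cdot)$, the event $E_z$ has probability at least $1-Cn_0^2/\varrho$. For some $z$ we have $\P_0(E_z)\le1/n_0$, and then $\P_z(E_z)\le Cn_0^{-1/2}$. The risk at this $f_z$ tends to $1$. \qed

\subsubsection{Proof of Theorem~\ref{thnoadapt}}
We may assume that $n\delta\asymp m^{\gamma'}$. Let $\eta_0=m^{-1/2}\log m$ and $h_i=\eta_0^{1/\alpha_i}$, so that $h_1<h_2$. We apply Proposition~\ref{positivity} with $q=2$, $\tau=1$, $\eta=c_0\eta_0$, $K\asymp\eta_0^{-1/s}$ and
$$G_l(u)=\big(1-2\phi(u_l/h_1)\big)\phi(u_1/h_2)\phi(u_2/h_2),\qquad l=1,2.$$
The function $G_1$ equals $-1$ when $|u_1|\le h_1/2$ and $|u_2|\le h_2/2$. Hence $f_{1,e}$ belongs to the first class for $c_0$ small, and by symmetry $f_{2,e}$ belongs to the second.

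We have $G_1+G_2\ge0$ outside $[-h_1,h_1]^2$. Up to logarithmic factors, therefore,
$$n_-\lesssim m^{\gamma'-1/\alpha_1},\qquad N\lesssim m^{\gamma'-1/\alpha_2},\qquad K\asymp m^{1/(2s)}.$$
The three inequalities contained in $\gamma'<\gamma_0$ give $n_-=o(m)$, $N=o(K)$ and $N\eta^2=o(\sqrt K)$. Finally, $m=o(K)$ since $s<1/2$, and $\eta\sqrt m\to\infty$. \qed

\subsection{Proofs for rejection rules}\label{proofup}
We have $\bar n\asymp n\delta$ outside an event of probability $2e^{-cn\delta}$. We condition on such a value of $\bar n$ and assume that it is large. Under the hypotheses of the theorems, $e^{\sqrt\lambda}\le M\lesssim\bar n^{1/\gamma}$. In particular, every positive power of $M$ dominates every power of $\lambda$.

For the choice $(U)$, we compute $\sigma$ and $t$ with $a_i=2$. This changes nothing if $\alpha\ge2$, and $\gamma$ does not involve $t$ if $\alpha<2$. Let $j_*$ be the largest integer with $4^{j_*}\le M^t$. A star denotes the level $j_*$, so that $\tau_*\asymp M^{-t}$. We set
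$$\e=\lambda M^{-1/2},\qquad b_j=\sum_iH_{j,i}^{\alpha_i},\qquad\zeta=M^{-1/2}/\tau_*+N_*^{-s/(2s+1)}.$$
A function is called \emph{regular} if it is $C$-regular. By (\ref{proj}), the functions $P_kf(\cdot,y)$ and $(f-P_kf)(\cdot,y)$ are regular, uniformly in $k$ and $y$.

We use Bernstein's inequality for a Poisson process $\Pi$ with finite intensity $\varpi$ \citep{RB}. For bounded $\psi$ and $z>0$,
\begin{equation}\label{bern}
\P\Big(\Big|\sum_\Pi\psi-\int\psi\,d\varpi\Big|>\Big(2z\int\psi^2d\varpi\Big)^{1/2}+\frac{z\|\psi\|_\infty}3\Big)\le2e^{-z}.
\end{equation}
We always take $z=\lambda^2$, so that union bounds over $\bar n^C$ events cost $O(1/\bar n)$.

\begin{lemma}\label{design}
The following holds on an event of probability $1-O(1/\bar n)$ that depends only on the covariates of $\Pi_1$. For $j\le J$, we have $N_j\asymp\mu(B_j)\asymp M\tau_j^{-\sigma}$ and $|W_j^T|\lesssim\omega_j/N_j$. Moreover,
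\begin{equation}\label{geom}
j_*\le J\lesssim\lambda,\qquad\tau_J\lesssim\tau_*M^{-c},\qquad\bar h:=\max_ih_i\lesssim M^{-c},\qquad\max_{j\le j_*}\tau_jb_j\lesssim M^{-1/2}.
\end{equation}
For every regular $\varphi$ and every $j\le J$,
\begin{equation}\label{approx}
|A_j\varphi-A\varphi|\lesssim b_j+\e,\qquad|D_j\varphi-D\varphi|\lesssim\tau_jb_j+b_0+(\tau_j+\bar h)\e .
\end{equation}
Finally, $|D\varphi|\lesssim\tau_J+b_0+\bar h\e$, and the term $\tau_J$ can be omitted if $\max_i\alpha_i\le2$.
\end{lemma}
In particular, for $T\in\{A,D\}$ and regular $\varphi$,
\begin{equation}\label{two}
|T_j\varphi|\lesssim\omega_j\|\varphi\|_\infty\quad(j\le J),\qquad|T_j\varphi-T\varphi|\lesssim\e\,\omega_*/\tau_*\quad(j\le j_*).
\end{equation}

\begin{lemma}\label{pilot}
With probability $1-O(1/\bar n)$,
$$\|\hat g-g\|_\infty\lesssim\lambda^5\zeta,\qquad\|\hat r-r\|_\infty\lesssim\lambda^5\tau_*\zeta+\e .$$
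Both bounds are $O(M^{-c})$. Their product is $O(\lambda^{10}M^{-1/2})$, and it is $o(M^{-1/2})$ if $s\ne1/2$.
\end{lemma}
From now on we condition on $\Pi_1$ and $\Pi_2$, in the events of these two lemmas. Then $\hat g\ge1/(2L)$ and $\|\hat r\|_\infty\to0$. With probability $1-O(1/\bar n)$, each set $hC_l$ contains at least $c_0M$ covariates of $\Pi_3$, for $c_0$ small. We may thus treat the first $c_0M$ candidates as i.i.d.

\begin{lemma}\label{tv}
Suppose that the pairs formed by a candidate and its statistic $\hat S$ are i.i.d. Let $\epsilon_0=o(1)$, and suppose that, given any value $y$ of the candidate,
\begin{itemize}
\item the mean of $\hat S$ is within $\epsilon_0$ of $Df(y)-\hat r(y)g(y)$;
\item the truncation changes the mean of (\ref{rho}) by at most $\epsilon_0$.
\end{itemize}
Then the acceptance probability tends to $1/2$. The law of the first $m$ accepted candidates is within $C\sqrt m\,(\epsilon_0+\|\hat r-r\|_\infty\|\hat g-g\|_\infty)$ of $f(0,\cdot)^{\otimes m}$ in total variation.
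\end{lemma}
\begin{proof}
Let $\rho(y)$ be the conditional mean of (\ref{rho}), and let $\epsilon_1$ be the quantity in parentheses. By (\ref{onestep}), $\|2g\rho-f(0,\cdot)\|_\infty\lesssim\epsilon_1$. The accepted candidates are i.i.d.\ with density $g\rho/\int g\rho$, which is also uniformly within $C\epsilon_1$ of $f(0,\cdot)$. By $(H_1)$, the Kullback divergence between these two densities is $O(\epsilon_1^2)$. Tensorization and Pinsker's inequality conclude.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thup}(ii) and Theorem~\ref{thadapt}}
In both cases $M\gtrsim m\lambda^{22}$. Let $K_j=2^{k_j}\asymp M\tau_j^{-(1+\sigma)}\lambda^{-8}$.

\emph{Independence.} The expected number of candidates in a cell of $\cI_{k_0}$ is at most $LmR/K_0\le1$. The probability that some cell receives more than $R$ of them is therefore at most $K_0/R!=O(1/\bar n)$. Points with different cells or marks form independent Poisson processes. Outside this event, the rule thus coincides with one in which each candidate owns a fresh Poisson process with intensity $R^{-1}\mu(du)f(u,y')dy'$ on its cell. All the kernels in (\ref{Shat}) vanish outside that cell. So we may assume that the pairs in Lemma~\ref{tv} are i.i.d.

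\emph{Bias.} The conditional mean of $\hat S$ is $\bar Df(y)-\hat r(y)\bar Af(y)$, where
$$\bar Tf=\sum_{j=0}^JT_jf_j,\qquad f_j=(P_{k_j}-P_{k_{j-1}})f.$$
We decompose
$$\bar Tf-Tf=\sum_{j\le j_*}(T_j-T)f_j+\sum_{j>j_*}T_jf_j-T(f-P_{k_*}f).$$
By (\ref{two}), the first sum is $O(\lambda\e\omega_*/\tau_*)$. By (\ref{proj}) and (\ref{two}), the second is $O(\lambda\omega_*K_*^{-s})$. In the last term we replace $T$ by $T_{j_*}$, which shows that it is $O(\e\omega_*/\tau_*+\omega_*K_*^{-s})$.

We also have $K_*^{-s}\lesssim\lambda^4M^{-1/2}/\tau_*$. For $s<1/2$ this follows from $s(1+t(1+\sigma))=1/2-t$. For $s\ge1/2$ it follows from $K_0^{-s}\le K_0^{-1/2}$. Hence
$$\|\bar Tf-Tf\|_\infty\lesssim\lambda^5M^{-1/2}\omega_*/\tau_* .$$
Since $|\hat r|\le\lambda\tau_J\le\tau_*$, the mean of $\hat S$ is within $C\lambda^5M^{-1/2}$ of $Df-\hat rg=g(r-\hat r)$. In particular it is $o(1)$.

\emph{Truncation.} We have $|W_j|\lesssim\lambda\tau_j/N_j$. One owned point therefore contributes to $\hat S$ at most
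$$CR\sum_{j\le J}\lambda\tau_jK_j/N_j\lesssim\lambda^{-4}.$$
The integral of the absolute contribution against the intensity is at most $C\sum_j\lambda\tau_j\lesssim\lambda$. The variance of $\hat S$ is thus $O(\lambda^{-3})$. By (\ref{bern}), $\hat S$ is within $C\lambda^{-1/2}$ of its mean with probability at least $1-2e^{-\lambda^2}$, and in that case no truncation occurs. By the Cauchy--Schwarz inequality, truncation changes the mean of (\ref{rho}) by $O(e^{-\lambda^2/2})$.

Lemmas~\ref{pilot} and~\ref{tv} now give the bound $C\lambda^{10}\sqrt{m/M}\lesssim1/\lambda$. The probability that fewer than $m$ of the $mR$ candidates are accepted is at most $e^{-cR}$. All the other exceptional events have probability $O(1/\bar n)$. \qed

\subsubsection{Proof of Theorem~\ref{thup}(i)}\label{logfree}
We use the choice $(K)$, so that $M\asymp m_*$ and $m=o(M)$.

\medskip\noindent
$[1]$ \emph{Case $\max_i\alpha_i\le2$.} We accept the first $m$ candidates. By Lemma~\ref{design},
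$$\|g-f(0,\cdot)\|_\infty\lesssim b_0+\bar h\e\lesssim M^{-1/2}.$$
As in Lemma~\ref{tv}, the risk is $O(\sqrt{m/M})+o(1)$.

\medskip
In the two other cases we draw the integer part of $c_0M$ candidates and use (\ref{rho}) with a simpler statistic $\hat S$. By Lemmas~\ref{pilot} and~\ref{tv}, it suffices to obtain independence with probability $1-o(1)$, together with $\epsilon_0=O_\P(M^{-1/2})$ uniformly in $f$. More than $m$ candidates are then accepted with probability tending to $1$.

\medskip\noindent
$[2]$ \emph{Case $s<1/2$.} Here $t>0$. Let $K=2^k$ be the largest power of $2$ below $c_1N_*/\tau_*$, where $c_1$ is a small constant. We allocate the points of $\Pi_4$ as in Section~\ref{accept}, now with the cells of $\cI_k$ and a constant number $R$ of marks. We set
$$\hat S=R\sum_{(X,Y)\text{ owned}}W_{j_*}(X,y)P_k(y,Y).$$
Some cell receives more than $R$ candidates with probability at most $K(LM/K)^{R+1}$. Since $K/M\asymp M^{t(1+\sigma)}$, this tends to $0$ for a large $R$ that does not depend on $c_1$. This gives independence.

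The mean of $\hat S$ is $(D_{j_*}-\hat rA_{j_*})P_kf$. By (\ref{proj}), (\ref{approx}) and $|\hat r|\le\tau_*$, its distance to $Df-\hat rg$ is at most a constant times
$$\tau_*K^{-s}+\tau_*b_*+b_0+(\tau_*+\bar h)\e\lesssim M^{-1/2}.$$

The number $\mathcal N$ of owned points with $X\in B_{j_*}$ is Poisson, with mean $O(N_*/K)=O(M^{-t})$. Each of them contributes at most $CRc_1$ to $|\hat S|$. Let $R'=\lceil1/t\rceil$ and choose $c_1$ such that $CRR'c_1\le1/(4L)$. No truncation occurs when $\mathcal N\le R'$. The effect of truncation is therefore at most a constant times
$$\E[\mathcal N\mathbf 1_{\mathcal N>R'}]\le(\E\mathcal N)^{R'+1}\lesssim M^{-1}.$$

\medskip\noindent
$[3]$ \emph{Case $s>1/2$.} Here $j_*=0$ and $\zeta\asymp M^{-s/(2s+1)}$. Let $j$ be a large fixed integer, and let $K=2^k\asymp M^{1/(2s)}$ and $2^{k'}\asymp M^{1/(2s+1)}$. For $I\in\cI_k$, set
$$p_I=\int_I\int_{B_j}f(u,y)\mu(du)dy\asymp\frac{N_j}K,\qquad
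\hat p_I=\int_I\ \sum_{(X,Y)\in\Pi_2,\ X\in B_j}P_{k'}(y,Y)\,dy .$$
We apply (\ref{proj}) and (\ref{bern}) to the integrand of $\hat p_I$, uniformly in $y$ as in Section~\ref{proofpilot}. With probability $1-O(1/\bar n)$, this gives $\hat p_I/p_I=1+O(\lambda^2\zeta)$ for all $I$.

A candidate $y\in I$ takes one random unused point $(X,Y)$ of $\Pi_4$ in $B_j\times I$, and we set
$$\hat S=\hat p_I\,W_j(X,y)P_k(y,Y).$$
The ratio $M/K$ is a positive power of $M$. Hence, with probability tending to $1$, every cell receives at most $2Lc_0M/K$ candidates and has at least $cM/K$ such points. For $c_0$ small this gives independence. Moreover $|\hat S|\le C\tau_j$, where $C$ does not depend on $j$. For $j$ large, truncation never occurs.

The mean of $\hat S$ is $(\hat p_I/p_I)(D_j-\hat rA_j)P_kf$. For our fixed $j$, the factor $\e$ in (\ref{approx}) bounds the relative errors of finitely many empirical moments of $\Pi_1$ on deterministic boxes (see Section~\ref{proofdesign}). By Chebyshev's inequality these errors are $O_\P(M^{-1/2})$, and they do not depend on $f$. Also, $b_j\lesssim M^{-1/2}$ and $K^{-s}\lesssim M^{-1/2}$. Therefore
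$$(D_j-\hat rA_j)P_kf=g(r-\hat r)+O_\P(M^{-1/2}).$$
The factor $\hat p_I/p_I$ adds an error of order $\lambda^2\zeta(\lambda^5\zeta+\e)$. This is $o(M^{-1/2})$, because $2s/(2s+1)>1/2$. \qed

\subsubsection{Proof of Corollary~\ref{cor}}
Sufficiency is Theorem~\ref{thup}(i). Conversely, suppose that $\cR(n,m)\to0$ and $m\ge cm_*$ along a subsequence. Splitting the data gives $\cR(kn,km)\le k\cR(n,m)$. If $k\to\infty$ slowly enough, then $\cR(kn,km)\to0$. But $km/(kn\delta)^{1/\gamma}\ge ck^{1-1/\gamma}\to\infty$, which contradicts Theorem~\ref{thlow}. \qed

\appendix
\section{Proofs of technical results}
\subsection{Proof of Lemma~\ref{design}}\label{proofdesign}
\emph{Empirical moments.} For $H\in(0,1]^{d_1}$ and $C'\in\{V,C_0,\dots,C_{d_1}\}$, assumption $(H_4)$ gives $\mu(HC')\asymp\bar n\prod_iH_i^{w_i}$. By (\ref{bern}), for $p\in\{0,\dots,2\ell\}^{d_1}$,
\begin{equation}\label{mom}
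\Big|\sum_{\Pi_1}(X/H)^p\mathbf 1_{HC'}(X)-\int_{HC'}(u/H)^pd\mu\Big|\le2\lambda\sqrt{\mu(HV)}+\lambda^2
\end{equation}
with probability at least $1-2e^{-\lambda^2}$. For $(K)$ we require this for $H=H_0,\dots,H_J$. For $(U)$ we require it for all vectors $H$ whose coordinates equal a common power of $2$ in $[1/\bar n,1]$.

In both cases $\mu(B_0)\asymp M$. For $(K)$ this follows from (\ref{gamma}). For $(U)$ it follows from the minimality of $h$ and from (\ref{mom}) applied to $h$ and $h/2$. Hence $N_j\asymp\mu(B_j)\asymp M\tau_j^{-\sigma}$, and for $H=H_j$ the right hand side of (\ref{mom}) is $O(\e N_j)$.

\emph{Proof of (\ref{geom}).} For $(K)$, the quantity $\tau_jH_{j,i}^{\alpha_i}$ is nondecreasing in $j$ because $\alpha_i\ge a_i$. At the level $j_*$ we have $H_{j_*,i}^{\alpha_i}\lesssim M^{t-1/2}$. This proves the last bound of (\ref{geom}) and shows that $\max_iH_{j_*,i}\lesssim M^{-c}$.

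For $(U)$, the relation $\bar n\gtrsim M^\gamma$ gives $\bar h\lesssim M^{-1/(2\alpha)-t\{1/2-1/\alpha\}_+}$. If $\alpha\ge2$, the previous argument applies. If $\alpha<2$, then $\tau_jb_j\le b_0\lesssim M^{-1/2}$ and $H_{j_*,i}\lesssim M^{t/2-1/4}$.

In all cases $\max_iH_{j_*,i}\lesssim M^{-c}$. This gives $\bar h\lesssim M^{-c}$, $j_*\le J$ and $\tau_J\lesssim\tau_*M^{-c}$. Finally, $J\lesssim\lambda$ because $h_i\ge\bar n^{-C}$.

\emph{Weights.} Let $\Gamma_j=\int_{B_j}U(u/H_j)U(u/H_j)^\top d\mu$. By $(H_4)$ and a change of variables, its eigenvalues are of order $N_j$. By (\ref{mom}), $\|\hat\Gamma_j^{-1}\|\lesssim1/N_j$ and $\hat\Gamma_j^{-1}\Gamma_j=\mathrm{Id}+O(\e)$.

Clearly $|v_j^A|\lesssim1$. Since $\hat\nu$ is centered, $\hat D(u^p)=0$ for $|p|\le1$. For $|p|\ge2$,
$$|\hat D(u^p)|/H_j^p\le(h/H_j)^p=\tau_j^{\sum_ip_i/a_i}\le\tau_j,$$
because $a_i\le2$. So $|v_j^T|\lesssim\omega_j$ and $|W_j^T|\lesssim\omega_j/N_j$.

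\emph{Approximation.} Let $Q$ be the polynomial associated with a regular function $\varphi$. Then $|T(\varphi-Q)|\lesssim b_0$ and $|T_j(\varphi-Q)|\lesssim\omega_jb_j$. Write $Q(u)=z^\top U(u/H_j)$, where $|z|\lesssim1$. We have
$$T_jQ=(v_j^T)^\top\hat\Gamma_j^{-1}\Gamma_jz=\hat TQ+O(\omega_j\e).$$
By (\ref{mom}), the moments of order $p\ne0$ of $\hat\nu$ and $\nu$ differ by $O(h^p\e)$. Hence $|\hat TQ-TQ|\lesssim\bar h\e$, and (\ref{approx}) follows.

Finally, $|\hat DQ|\lesssim|v_J^D|\lesssim\tau_J$. If $\max_i\alpha_i\le2$, then $Q$ is affine and $\hat DQ=0$. This gives the bound on $D\varphi$. \qed

\subsection{Proof of Lemma~\ref{pilot}}\label{proofpilot}
Fix $T\in\{A,D\}$. Given $\Pi_1$, the mean of $\hat\theta_{jk}$ is $\theta_{jk}=(T_j-T_{j+1})(P_k-P_{k-1})f$. Its summands are $O(\omega_j2^k/N_j)$ and its variance is $O(\omega_j^22^k/N_j)$. On each cell of $\cI_k$, the function $\hat\theta_{jk}-\theta_{jk}$ is a polynomial of bounded degree. Its supremum is therefore at most a constant times its maximum over a fixed number of points.

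Since $2^k\le N_j$, (\ref{bern}) gives $\|\hat\theta_{jk}-\theta_{jk}\|_\infty\le t_{jk}/2$ for all $j,k$, with probability $1-O(1/\bar n)$. On this event, the thresholded coefficient is within $\frac32\min(|\theta_{jk}(y)|,t_{jk})$ of $\theta_{jk}(y)$.

Let $\bar k_j$ be the largest $k$ with $2^k\le N_j$. Telescoping gives
$$T_0f=\sum_{j=0}^J\Big[\sum_{k\le\bar k_j}\theta_{jk}+(T_j-T_{j+1})(f-P_{\bar k_j}f)\Big].$$
For $j<j_*$, each term in the bracket is $O(\e\omega_*/\tau_*)$ by (\ref{two}). For $j\ge j_*$, the last term is $O(\omega_jN_j^{-s})$ and $|\theta_{jk}|\lesssim\omega_j2^{-ks}$, so that
$$\min(|\theta_{jk}|,t_{jk})\lesssim\lambda^3\omega_jN_j^{-s/(2s+1)}\le\lambda^3\omega_*N_*^{-s/(2s+1)}.$$
There are $O(\lambda^2)$ terms, and $|T_0f-Tf|\lesssim\e\omega_*/\tau_*$. Therefore
$$\|\tilde T-Tf\|_\infty\lesssim\lambda^5\omega_*\zeta .$$
For $T=A$ this is the bound on $\hat g$. Note that $\zeta\lesssim M^{-c}$, because $t<1/2$.

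By Lemma~\ref{design}, $|Df|$ and $|r|$ are $O(\tau_J+\e)$. It follows that $|\tilde D/\tilde A-r|\lesssim\lambda^5\tau_*\zeta+\e$. Truncation to $[-\lambda\tau_J,\lambda\tau_J]$ is $1$-Lipschitz and moves $r$ by $O(\e)$. This proves the bound on $\hat r$.

The product of the two bounds is $\lambda^{10}\tau_*\zeta^2+o(M^{-1/2})$, and
$$\tau_*\zeta^2\lesssim M^{t-1}+M^{-t-2s(1+t\sigma)/(2s+1)}.$$
The first exponent is smaller than $-1/2$. The second is at most $-1/2$ if and only if
$$t\big(1+2s(1+\sigma)\big)\ge1/2-s.$$
By (\ref{gamma}) this inequality holds, and it is strict unless $s=1/2$. \qed

\end{document}
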